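\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathfrak L}

\begin{document}

\title[Strichartz estimates with Morrey--Campanato weights]{Sharp Strichartz estimates with time-dependent Morrey--Campanato weights at low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barcel\'o, Bennett, Carbery, Ruiz and Vilela asked for the range of $s$ and $p$ in which
\[
\|e^{it\Delta}f\|_{L^2_{x,t}(w)}\le C\|w\|_{\LL_2^{2s+2,p}}^{1/2}\|f\|_{\dot H^s(\R^n)}
\]
holds for weights in the parabolic Morrey--Campanato classes. For $0<s<\frac n4$, Koh and Seo proved it when $\frac1p<\frac{4s+2}{n+2}$ and conjectured that this line cannot be crossed. We disprove the conjecture for every $n\ge3$ by proving the estimate when $\frac1p<\min\{2s,\frac{4s+3}{n+3}\}$. This gives the optimal range, up to its boundary, for all $s\le\frac3{2(n+1)}$. We also obtain estimates on the boundary, which settle the case $0<s<\frac n4$ when $n\le2$. For $n\ge3$ a smaller triangle of exponents remains open. The main tool is a weighted multilinear restriction estimate, proved by factoring the Schr\"odinger kernel over many scales.
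\end{abstract}

\maketitle

\section{Introduction}

Weighted $L^2$ bounds for the free Schr\"odinger flow allow one to treat singular potentials as perturbations. For weights independent of time they reduce to trace and resolvent estimates (see \cite{RV,BBCRV}). A weight that depends on time can travel with a wave packet, and the problem is then of a different nature.

In this paper we study the estimate
\begin{equation}\label{main}
\|e^{it\Delta}f\|_{L^2_{x,t}(w)}\le C\|w\|_{\LL_2^{2s+2,p}}^{1/2}\|f\|_{\dot H^s(\R^n)}
\end{equation}
for weights $w\ge0$ on $\R^{n+1}$. Here, for $1\le p\le\frac{n+2}\alpha$,
\[
\|w\|_{\LL_2^{\alpha,p}}=\sup r^\alpha\Big(\frac1{r^{n+2}}\int_{Q\times I}w^p\,dxdt\Big)^{1/p},
\]
where the supremum is over all $r>0$, cubes $Q\subset\R^n$ of side $r$ and intervals $I$ of length $r^2$. When $p=\frac{n+2}{2s+2}$ this is the $L^p$ norm, and \eqref{main} is a classical Strichartz estimate. As $p$ decreases the class grows and \eqref{main} becomes stronger.

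\subsection{Strichartz estimates}
Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{BBCRV2} proved \eqref{main} for $\frac n4\le s<\frac n2$ and $p>1$. They showed that it fails when $\frac1p>\frac{4s+4}{n+4}$, and asked what happens for the remaining exponents with $s<\frac n4$. In that range Koh and Seo \cite[Theorem 1.1 and Proposition 1.3]{KS} proved that \eqref{main} holds if $s>0$ and $\frac1p<\frac{4s+2}{n+2}$, and that it fails if
\begin{equation}\label{nec}
\frac1p>\max\Big\{2s,\frac{4s+2}{n+2}\Big\}.
\end{equation}
These results match, up to the boundary, when $n\le2$ or $s\le\frac1n$. Koh and Seo conjectured \cite[Remark 1.5]{KS} that $\frac1p=\frac{4s+2}{n+2}$ is the threshold also for $\frac1n<s<\frac n4$. We know of no later progress on this range. Our main result shows that the conjecture is false for every such $s$.

\begin{thm}\label{thm1}
Let $n\ge3$ and $\frac1n<s<\frac n4$. Then \eqref{main} holds if
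\[
\frac{2s+2}{n+2}\le\frac1p<\min\Big\{2s,\frac{4s+3}{n+3}\Big\}.
\]
\end{thm}

\begin{rem}
Both terms in the minimum exceed $\frac{4s+2}{n+2}$. The minimum equals $2s$ when $s\le\frac3{2(n+1)}$, and by \eqref{nec} it cannot be increased for these $s$.
\end{rem}

We can also reach a large part of the boundary.

\begin{thm}\label{thm2}
Let $n\ge1$ and $0<s<\frac n4$. Then \eqref{main} holds if
\begin{itemize}
\item[(a)] $\frac{2s+2}{n+2}\le\frac1p\le\frac{4s+2}{n+2}$, or
\item[(b)] $n\ge3$, $\frac1p=2s$ and $\frac1n<s<\min\{\frac1{n-1},\frac3{2(n+1)}\}$.
\end{itemize}
\end{thm}

Only the case of equality $\frac1p=\frac{4s+2}{n+2}$ is new in (a). The two theorems and \eqref{nec} give the following characterization.

\begin{cor}
Let $s_n=\frac n4$ for $n=1,2$, $s_n=\frac3{2(n+1)}$ for $n=3,4,5$, and $s_n=\frac1{n-1}$ for $n\ge6$. If $0<s<s_n$ and $1\le p\le\frac{n+2}{2s+2}$, then \eqref{main} holds if and only if $\frac1p\le\max\{2s,\frac{4s+2}{n+2}\}$.
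\end{cor}

\begin{rem}\label{open}
We do not obtain the whole range when $n\ge3$. The closed triangle in the $(s,\frac1p)$-plane with vertices
\[
\Big(\frac3{2(n+1)},\frac3{n+1}\Big),\qquad\Big(\frac2{n+2},\frac4{n+2}\Big),\qquad\Big(\frac n4,1\Big)
\]
is left open. So is the segment $\frac1p=2s$, $\frac1{n-1}\le s\le\frac3{2(n+1)}$, when $n\ge6$. Extending our frequency-localized estimate into the interior of the triangle would improve the fractal $L^2$ estimate of Du and Zhang \cite{DZ} for sets of dimension $\frac{n+1}2$; see Remark \ref{DZrem}.
\end{rem}

\subsection{Applications}
Let $\|V\|_{\LL^{2,p}}=\sup_{x,r}r^2(r^{-n}\int_{B(x,r)}V^p)^{1/p}$ be the usual Morrey--Campanato norm on $\R^n$. Ruiz and Vega \cite{RV} proved a weighted estimate for $L^2$ data in terms of $\|\sup_tw(\cdot,t)\|_{\LL^{2,p}}$, for $p>\frac{n-1}2$. Our boundary estimate allows the supremum to be taken outside the norm, so that the singularities of $w$ may move arbitrarily.

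\begin{cor}\label{cor}
Let $n\ge3$ and $\max\{\frac{n-1}2,\frac{n+1}3\}<p\le\frac n2$. Then
\[
\|e^{it\Delta}f\|_{L^2_{x,t}(w)}\le C\sup_t\|w(\cdot,t)\|_{\LL^{2,p}}^{1/2}\|f\|_{L^2}.
\]
\end{cor}

The case $p=\frac n2$ is the endpoint Strichartz estimate of Keel and Tao \cite{KT}.

The second application concerns the extension operator
\[
Ef(z)=\int_{\R^n}e^{i\psi(z,\xi)}f(\xi)\,d\xi,\qquad\psi(z,\xi)=x\cdot\xi-\tfrac t2\,\xi\cdot\xi,\quad z=(x,t).
\]
We call compact sets $U_0,\dots,U_k\subset\R^n$ \emph{transversal} if any points $\xi_j\in U_j$, $0\le j\le k$, are affinely independent.

\begin{thm}\label{multi}
Let $1\le k\le n$, let $U_0,\dots,U_k$ be transversal, and let $f_j$ be supported in $U_j$. If $q\ge\frac{2(n+k+2)}{n+k}$, then for all $\epsilon>0$ and $R\ge1$,
\[
\Big\|\prod_{j=0}^k|Ef_j|^{\frac1{k+1}}\Big\|_{L^q(B(0,R))}\le C_\epsilon R^\epsilon\prod_{j=0}^k\|f_j\|_2^{\frac1{k+1}}.
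\]
\end{thm}

This is the multilinear restriction estimate conjectured by Bennett (see \cite{G2}, where a weaker ``broad'' version is proved). It is due to Tao \cite{T} for $k=1$, to Bennett, Carbery and Tao \cite{BCT} for $k=n$, to Bejenaru \cite{B} for $k=n-1$, and to Temur \cite{Te} for $k=n-2$. A proof for general $k$ by a different method is put forward in the preprint of Tacy \cite{Ta}, so we make no claim of priority. We use none of these results.

\subsection{Main ideas}
After localization to unit frequency, the weight enters only through the condition $\int_{B(z,r)}w^p\lesssim r^\beta$, where $\beta=n+2-(2s+2)p$. The proof then has two parts.

\smallskip
\noindent\textit{Reduction to transversal waves.}
We use the broad--narrow method of Bourgain and Guth \cite{BG}, with lower-dimensional decoupling in the narrow case as in \cite{G2,DZ}. The narrow case closes when $\frac1p<2s$. For the broad case we split a level set of $w$ into $k+1$ parts, the $j$th of which captures little of any wave with frequencies in $U_j$.

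\smallskip
\noindent\textit{A dispersive estimate in $n-k$ directions.}
Between points at distance $\rho$, the $TT^*$ kernel has size $\rho^{-n/2}$. Using only this size gives the line of Koh and Seo. We instead bound the operator by a product of norms of small Fourier matrices, one for each pair of dual scales. The induction behind this is taken from the work of Dyatlov and Jin \cite{DJ} on the fractal uncertainty principle, and it also underlies the butterfly algorithm \cite{CDY}. In each factor we use orthogonality in the $k$ directions spanned by the frequency differences, and the size of the kernel in the other $n-k$ directions. The resulting counts are controlled by the Loomis--Whitney inequality at each scale, in the spirit of \cite{G1}. This yields a gain $\rho^{-(n-k)/2}$ over the estimate given by transversality alone. For $k=1$ such a gain appears in the bilinear method of Wolff and Tao \cite{W,T}.

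\medskip
Section \ref{sec2} contains preliminaries. In Section \ref{sec3} we reduce Theorems \ref{thm1} and \ref{thm2} to a frequency-localized estimate. This estimate is proved in Section \ref{sec4} from a splitting result, which is established in Section \ref{sec5}. The applications are deduced in Section \ref{sec6}. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$.

\section{Preliminaries}\label{sec2}

\subsection{The extension operator}
Note that $e^{it\Delta}f(x)=(2\pi)^{-n}E\widehat f(x,2t)$. Let $\Omega=[-1,1]^n$. For a measure $\mu$ on $\R^{n+1}$ and $U\subset\R^n$ put
\[
[\mu]_\beta=\sup_{z,\ r\ge1}\frac{\mu(B(z,r))}{r^\beta},\qquad
N(\mu,U)=\sup_{\operatorname{supp}f\subset U,\ \|f\|_2\le1}\int|Ef|^2d\mu .
\]
We identify a weight $w$ with $w\,dz$, and a subset of $\Z^{n+1}$ with its counting measure. The quantity $N$ is monotone and subadditive in each argument. By Plancherel's theorem, $N(1_Q,U)\lesssim R$ if $Q$ is a cube of side $R$.

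For an integrable $\chi\ge0$, let $S(\chi;\mu,\mu')$ be the norm of the operator from $L^2(\mu')$ to $L^2(\mu)$ with kernel $E\chi(z-z')$. The $TT^*$ identity gives
\begin{equation}\label{TT}
\begin{gathered}
S(\chi;\mu,\mu)=\sup_{\|f\|_2\le1}\int|E(\chi^{1/2}f)|^2d\mu,\\
S(\chi;\mu,\mu')^2\le S(\chi;\mu,\mu)\,S(\chi;\mu',\mu').
\end{gathered}
\end{equation}

\begin{lem}\label{far}
Let $0\le\beta<\frac n2$, and let $\chi\ge0$ be smooth and supported in a bounded set $U$. If $Q$ runs over a grid of cubes of side $R\ge1$, then
\[
S(\chi;\mu,\mu')\lesssim\sup_QN(\mu|_Q,U)^{1/2}\sup_QN(\mu'|_Q,U)^{1/2}+[\mu]_\beta^{1/2}[\mu']_\beta^{1/2}R^{\beta-n/2}.
\]
The constant depends only on $n$, $\beta$, $U$ and finitely many derivatives of $\chi$.
\end{lem}

\begin{proof}
For pairs of equal or adjacent cubes use \eqref{TT}. For the rest of the kernel use $|E\chi(z)|\lesssim(1+|z|)^{-n/2}$ and Schur's test.
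\end{proof}

Taking $R=1$, we get for every bounded $U$
\begin{equation}\label{lin}
N(\mu,U)\lesssim[\mu]_\beta,\qquad0\le\beta<\tfrac n2 .
\end{equation}
If $X\subset\Z^{n+1}$ and $f$ is supported in a bounded set $U$, then for each $h>0$
\begin{equation}\label{const}
\sum_{z\in X}\sup_{B(z,h)}|Ef|^2\le C_{h,U}\,N(X,U)\|f\|_2^2 .
\end{equation}
This follows from Taylor's formula, since $\partial^\gamma Ef=Ef_\gamma$ with $|f_\gamma|\le C^{|\gamma|}|f|$.

We shall also use parabolic rescaling. For $h\ge1$ and $|v|\lesssim1$, put $\tilde f(\xi)=h^{-n/2}f(v+\xi/h)$ and $\tilde w(x,t)=w(hx+h^2tv,h^2t)$. Then $\|\tilde f\|_2=\|f\|_2$ and
\begin{equation}\label{resc}
\int|Ef|^2w=h^2\int|E\tilde f|^2\tilde w,\qquad
\int_{B(z,r)}\tilde w^p\lesssim h^{-n-1}\sup_{z'}\int_{B(z',hr)}w^p .
\end{equation}
The inequality holds because the change of variables has Jacobian $h^{n+2}$ and sends $B(z,r)$ into a tube covered by $O(h)$ balls of radius $hr$. The case $h=1$ shows that $\Omega$ may be replaced by any bounded set in the estimates below.

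\subsection{Decoupling}
Let $H$ be a large integer. Tile $\Omega$ by $H^n$ cubes $\tau$ of side $2/H$ and write $f_\tau=f1_\tau$.

\begin{lem}\label{dec}
Let $1\le k\le n$, $2\le q<\infty$ and $q\le\frac{2(k+1)}{k-1}$. Suppose that the centers of the cubes $\tau\in\mathcal T$ lie within $O(1/H)$ of an affine $(k-1)$-plane. Then for every cube $Q$ of side $H^2$,
\[
\Big\|\sum_{\tau\in\mathcal T}Ef_\tau\Big\|_{L^q(Q)}^2\le C_\epsilon H^\epsilon\sum_{\tau\in\mathcal T}\sum_{l\in\Z^{n+1}}(1+|l|)^{-n-2}\|Ef_\tau\|_{L^q(Q+H^2l)}^2 .
\]
\end{lem}

This is the standard cylindrical form of the $\ell^2$ decoupling theorem of Bourgain and Demeter \cite{BD} for the paraboloid in $\R^k$, and it is trivial for $k=1$. To obtain it, move the plane to $\R^{k-1}\times\{0\}$ by a rotation and a Galilean transformation. Multiply by a Schwartz function adapted to $Q$ with spectrum in $B(0,H^{-2})$, decouple in $(x_1,\dots,x_{k-1},t)$, and apply Minkowski's inequality in the other variables.

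\subsection{Maximal functions of weights}
We quote \cite[Lemma 2.3]{KS}.

\begin{lem}\label{max}
Let $1<r<p$ and $\alpha p>2$. Let $w_*(\cdot,t)^r$ be the Hardy--Littlewood maximal function of $w(\cdot,t)^r$ on $\R^n$. Then $\|w_*\|_{\LL_2^{\alpha,p}}\lesssim\|w\|_{\LL_2^{\alpha,p}}$, and for almost every $t$ we have $w_*(\cdot,t)\in A_2(\R^n)$ with a constant independent of $t$ and $w$.
\end{lem}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

Both theorems follow from the next proposition, which is proved in Section \ref{sec4}.

\begin{prop}\label{local}
Let $\beta\ge0$ and $p>1$ satisfy one of the following conditions:
\begin{itemize}
\item[(i)] $p<\min\{\frac{n+1-\beta}2,\,n+1-2\beta\}$;
\item[(ii)] $p\le\frac{n+2}2-\beta$;
\item[(iii)] $p=\frac{n+1-\beta}2$ and $1<\beta<\min\{2,\frac{n+1}3\}$.
\end{itemize}
Then $N(w,\Omega)\lesssim[w^p]_\beta^{1/p}$ for every weight $w$.
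\end{prop}

Each condition forces $\beta<\frac n2$. To deduce the theorems, put $\beta=n+2-(2s+2)p\ge0$. Then
\[
\frac1p<2s\iff p<\frac{n+1-\beta}2,\qquad\frac1p<\frac{4s+3}{n+3}\iff p<n+1-2\beta .
\]
Moreover $\frac1p\le\frac{4s+2}{n+2}$ is equivalent to (ii), and $\beta=n+1-\frac1s$ on the line $\frac1p=2s$. So Theorems \ref{thm1}, \ref{thm2}(a) and \ref{thm2}(b) correspond to (i), (ii) and (iii).

A ball of radius $r\ge1$ lies in a box $Q\times I$ with sides $2r$ and $4r^2$. Hence $[w^p]_\beta^{1/p}\lesssim\|w\|_{\LL_2^{2s+2,p}}$. If $P_m$ is the Littlewood--Paley projection to $|\xi|\sim2^m$, the proposition and scaling give
\[
\|e^{it\Delta}P_mf\|_{L^2(w)}^2\lesssim2^{2ms}\|w\|_{\LL_2^{2s+2,p}}\|P_mf\|_2^2 .
\]
We sum as in \cite[Section 3]{KS}. Lemma \ref{max} applies since $(2s+2)p>2$. By $w\le w_*$ and the Littlewood--Paley inequality with $A_2$ weights \cite{Ku},
\[
\|e^{it\Delta}f\|_{L^2(w)}^2\lesssim\sum_m\|e^{it\Delta}P_mf\|_{L^2(w_*)}^2\lesssim\|w\|_{\LL_2^{2s+2,p}}\|f\|_{\dot H^s}^2 .
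\]
This proves the theorems.

\begin{rem}\label{DZrem}
Let $X\subset B(0,R)$ be a union of unit cubes with $[1_X]_{(n+1)/2}\lesssim1$. The estimate of \cite{DZ} gives $N(1_X,\Omega)\lesssim R^{1/2+\epsilon}$. On the other hand $[1_X]_\beta\lesssim R^{(n+1-2\beta)/2}$ for $\beta<\frac n2$. So the conclusion of Proposition \ref{local} for any $p>n+1-2\beta$ would lower the exponent $\frac12$.
\end{rem}

\section{Proof of Proposition \ref{local}}\label{sec4}

\subsection{The broad estimate}
The following splitting result is the heart of the paper. Its proof is postponed to Section \ref{sec5}.

\begin{prop}\label{split}
Let $1\le k\le n$ and let $U_0,\dots,U_k$ be transversal. Let $M_0,\dots,M_k>0$ with $\max_jM_j\ge1$, and let $X\subset\Z^{n+1}$ lie in a cube of side $R\ge1$. Suppose that every cube of side $\rho>\max_jM_j$ contains at most
\begin{equation}\label{count}
\max\Big\{\rho^{n/2}\min_jM_j,\ \rho^{(n-k)/2}M_0\cdots M_k\Big\}
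\end{equation}
points of $X$. Then $X=X_0\cup\dots\cup X_k$ with $N(X_j,U_j)\le C_\epsilon R^\epsilon M_j$, where $C_\epsilon$ depends only on $\epsilon>0$ and $U_0,\dots,U_k$.
\end{prop}

\begin{lem}\label{broad}
Let $U_0,\dots,U_k$ be transversal, $0\le\beta<\frac n2$ and
\[
1<p<p_k:=\min\Big\{n+1-2\beta,\ \frac{n+k+2}2-\beta\Big\}.
\]
Let $Q$ run over the lattice cubes of a fixed integer side $h$. If $f_j$ is supported in $U_j$, then
\[
\sum_Q\min_j\int_Q|Ef_j|^2w\le C_h[w^p]_\beta^{1/p}\max_j\|f_j\|_2^2 .
\]
\end{lem}

\begin{proof}
First let $X\subset\Z^{n+1}$ satisfy $[X]_\beta\le K$ with $K\ge1$, and put $M=K^{1/p_k}$. For $\rho\ge M^2$ we have $K\rho^\beta\le\rho^{n/2}M$. For $M\le\rho\le M^2$ we have $K\rho^\beta\le\rho^{(n-k)/2}M^{k+1}$, since this holds at both endpoints. Thus \eqref{count} holds with all $M_j=CM$.

Apply Proposition \ref{split} in each cube of a grid of side $R=K^{1/(n/2-\beta)}$, with slightly larger transversal sets $U_j'$. Then use Lemma \ref{far} with $1_{U_j}\le\chi\le1_{U_j'}$. We obtain
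\begin{equation}\label{glob}
X=X_0\cup\dots\cup X_k,\qquad N(X_j,U_j)\lesssim K^{1/p_k+\epsilon}.
\end{equation}

Now let $[w^p]_\beta=1$. For dyadic $\lambda$, consider the cubes $Q$ with $\lambda<\int_Qw\le2\lambda$, and let $X^\lambda$ be the set of their lower corners. By H\"older's inequality $[X^\lambda]_\beta\lesssim\lambda^{-p}$, and $X^\lambda$ is empty unless $\lambda\lesssim1$. By \eqref{glob} and \eqref{const}, these cubes contribute $\lesssim\lambda^{1-p/p_k-p\epsilon}\max_j\|f_j\|_2^2$. This is summable over $\lambda\lesssim1$ when $\epsilon$ is small.
\end{proof}

\subsection{Case (i)}
Let $k=\lfloor2p-1\rfloor$ and $q=\frac{2p}{p-1}$. Then $1\le k<n$, and $q\le\frac{2(k+1)}{k-1}$ because $k+1\le2p$. Also $p<p_k$, because $k>2p-2$ and $\beta<\frac n2$.

Fix a large integer $H$, and define $[\,\cdot\,]_{\beta,H}$ like $[\,\cdot\,]_\beta$ but with radii $r\ge H^2$. The two quantities are comparable, with constants depending on $H$. For $R\ge H^2$, let $A(R)<\infty$ be the least constant such that
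\[
N(w,\Omega)\le A(R)[w^p]_{\beta,H}^{1/p}
\]
for all $w$ whose support has diameter at most $R$. It suffices to bound $A(R)$ uniformly in $R$. Take such a $w$ with $[w^p]_{\beta,H}=1$, and take $f$ supported in $\Omega$ with $\|f\|_2=1$.

For each lattice cube $Q$ of side $H^2$, put $a_\tau=(\int_Q|Ef_\tau|^2w)^{1/2}$. Call $\tau$ significant for $Q$ if $a_\tau\ge H^{-n}\max_{\tau'}a_{\tau'}$. Call $Q$ broad if it has $k+1$ significant cubes $\tau_0,\dots,\tau_k$ whose closures are transversal. In that case $\int_Q|Ef|^2w\le H^{4n}\min_ja_{\tau_j}^2$. By Lemma \ref{broad}, the broad cubes contribute at most a constant $C_H$ to $\int|Ef|^2w$.

If $Q$ is not broad, the centers of its significant cubes lie within $O(1/H)$ of a $(k-1)$-plane. Indeed, take $k+1$ of them spanning a simplex of maximal volume, which we may assume positive. The corresponding closed cubes contain affinely dependent points. So one vertex is within $O(1/H)$ of the affine span of the others, and by maximality no significant center is farther from that span.

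The sum of $a_\tau$ over the insignificant cubes is at most $\max_\tau a_\tau$. Hence H\"older's inequality and Lemma \ref{dec} give
\[
\int_Q|Ef|^2w\le C_\epsilon H^\epsilon\sum_{\tau,l}(1+|l|)^{-n-2}\|w\|_{L^p(Q)}\|Ef_\tau\|_{L^q(Q+H^2l)}^2 .
\]
Define $w_{\tau,l}$ on each $Q+H^2l$ to be the multiple of $|Ef_\tau|^{q-2}$ whose $L^p$ norm there equals $\|w\|_{L^p(Q)}$. Then the cubes that are not broad contribute at most
\[
C_\epsilon H^\epsilon\sum_{\tau,l}(1+|l|)^{-n-2}\int|Ef_\tau|^2w_{\tau,l}.
\]
We have $[w_{\tau,l}^p]_{\beta,H}\lesssim1$, and the support of $w_{\tau,l}$ has diameter $O(R)$, with constants independent of $H$. Rescale by \eqref{resc}, with $h=H$ and $v$ the center of $\tau$. The new weight satisfies $[\tilde w_{\tau,l}^p]_{\beta,H}\lesssim H^{\beta-n-1}$, and its support has diameter $O(R/H)\le R$. Summing over $\tau$ and $l$, we obtain
\[
A(R)\le C_H+C_\epsilon H^{\epsilon+2-(n+1-\beta)/p}A(R).
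\]
Since $2p<n+1-\beta$, we may choose $\epsilon$ and then $H$ so that the last coefficient is at most $\frac12$. Thus $A(R)\le2C_H$.

\subsection{Cases (ii) and (iii)}
Here we need orthogonality between the level sets of $w$, in the spirit of \cite{KT}. Let $[w^p]_\beta=1$. The region where $w>1$ is handled by \eqref{lin}, since $w\le w^p$ there. For dyadic $a\ge1$ let $X_a=\{\frac1{2a}<w\le\frac1a\}$, so that $[1_{X_a}]_\beta\lesssim a^p$. Fix $\phi\in C_0^\infty(\R^n)$ with $\phi\ge0$ and $\phi=1$ on $\Omega$, and put $T_af=a^{-1/2}1_{X_a}E(\phi f)$. By Schur's test, $\sum_a\|T_af\|_2^2\lesssim\|f\|_2^2$ will follow once we show, for some $\delta>0$,
\begin{equation}\label{orth}
\|T_aT_b^*\|\lesssim(a/b)^\delta,\qquad a\le b .
\end{equation}
If $[1_X]_\beta\lesssim a^p$, $[1_{X'}]_\beta\lesssim b^p$ and $N(1_X,U)\lesssim a$, then Lemma \ref{far} gives, for all $R\ge1$,
\begin{equation}\label{off}
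(ab)^{-1/2}S(\chi;1_X,1_{X'})\lesssim(R/b)^{1/2}+(ab)^{(p-1)/2}R^{\beta-n/2}.
\end{equation}

\subsubsection{Case (ii)}
Now $\beta-\frac n2\le1-p$. Lemma \ref{far} with $R=a$ gives $N(1_{X_a},U)\lesssim a$. Then \eqref{off} with $R=a^{1/4}b^{3/4}$ gives $\|T_aT_b^*\|\lesssim(a/b)^{1/8}+(a/b)^{(p-1)/4}$.

\subsubsection{Case (iii)}
Now $2p=n+1-\beta$ and $p<p_1$, where $p_1$ is as in Lemma \ref{broad}. Let $[1_X]_\beta\lesssim a^p$. Let $f_0,f_1$ be supported in subsets of a fixed ball that have diameter $O(1/h)$ and lie at distance $\sim1/h$, where $h\ge1$. We claim that for some $\delta_0>0$,
\begin{equation}\label{bil}
\int_X|Ef_0\,Ef_1|\lesssim a\min\{a/h^2,h^2/a\}^{\delta_0}\|f_0\|_2\|f_1\|_2 .
\end{equation}
Rescaling replaces $a$ by $a/h^2$, so we may take $h=1$. For $a\le1$ use \eqref{lin}. For $a\ge1$ normalize $\|f_j\|_2=1$, and choose $1<p_-<p<p_+<p_1$ with $\frac1{p_-}+\frac1{p_+}<\frac2p$. The supports are covered by finitely many fixed transversal pairs. By the Cauchy--Schwarz inequality, Lemma \ref{broad} with $p_+$, and case (i) with $p_-$,
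\[
\int_X|Ef_0\,Ef_1|\le\Big(\sum_Q\min_j\int_{Q\cap X}|Ef_j|^2\Big)^{\frac12}\Big(\sum_j\int_X|Ef_j|^2\Big)^{\frac12}\lesssim a^{\frac p2(\frac1{p_+}+\frac1{p_-})}.
\]
This proves \eqref{bil}.

For dyadic $h_0\ge1$, let $\{\phi_\tau\}$ be a smooth partition of unity adapted to the doubles of the dyadic cubes $\tau$ of side $1/h_0$. Let $f$ be supported in a fixed ball, and expand $|Ef|^2$ as a sum over pairs $(\tau,\tau')$. Pairs at distance $O(1/h_0)$ are bounded by the Cauchy--Schwarz inequality. The other pairs are grouped by the Whitney decomposition of \cite{TVV}, according to dyadic ancestors of side $1/h$ at distance $\sim1/h$. By \eqref{bil},
\begin{equation}\label{whit}
\int_X|Ef|^2\lesssim\sum_\tau\int_X|E(\phi_\tau f)|^2+a\sum_{1<h\le h_0}\min\{a/h^2,h^2/a\}^{\delta_0}\|f\|_2^2 ,
\end{equation}
with $h$ dyadic. By \eqref{resc} and \eqref{lin}, the first term is $O(a^ph_0^{2-2p}\|f\|_2^2)$. Letting $h_0\to\infty$, we find that $N(1_X,U)\lesssim a$ for every bounded $U$.

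To prove \eqref{orth}, put $\theta=a/b$. For a small $\epsilon>0$, let $h_0$ be the largest dyadic number with $h_0^2\le\max\{1,a\theta^\epsilon\}$. For $c\in\{a,b\}$ define the vector-valued operator $T_c'f=(T_c(\phi_\tau f))_\tau$. The operators $T_c$ and $T_c'$ are uniformly bounded, and \eqref{whit} gives
\[
\|T_cf\|\lesssim\|T_c'f\|+\theta^{\epsilon\delta_0/2}\|f\|_2 .
\]
Using this once for $c=a$ and once, after taking adjoints, for $c=b$, we get
\[
\|T_aT_b^*\|\lesssim\|T_a'T_b'^*\|+\theta^{\epsilon\delta_0/2}.
\]
The operator $T_a'T_b'^*$ is a block matrix with $O(1)$ nonzero entries in each row and column. Its entries have norm $(ab)^{-1/2}S(\phi^2\phi_\tau\phi_{\tau'};1_{X_a},1_{X_b})$.

Rescale each entry with $h=h_0$. This replaces $a$ and $b$ by $\tilde a=a/h_0^2$ and $\tilde b=b/h_0^2$, which satisfy $1\le\tilde a\le4\theta^{-\epsilon}$ and $\tilde b\ge1/\theta$. Since $p-1<n-2\beta$, we may fix $\eta>0$ so small that $\sigma:=(1-\eta)(\frac n2-\beta)-\frac{p-1}2>0$. By \eqref{off} with $R=\tilde b^{1-\eta}$, each entry has norm
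\[
\lesssim\tilde b^{-\eta/2}+\tilde a^{(p-1)/2}\,\tilde b^{-\sigma}\lesssim\theta^{\eta/2}+\theta^{\sigma-\epsilon(p-1)/2}.
\]
For small $\epsilon$ this proves \eqref{orth}, and completes the proof of Proposition \ref{local}.

\section{Proof of Proposition \ref{split}}\label{sec5}

Fix a large integer $J$. Let $D\sim R^{1/J}$ be a power of two, large in terms of $J$, such that $X\subset[0,D^J)^{n+1}$ after a translation. In this section implicit constants may depend on $J$ and on the sets $U_j$, but \emph{constants $C$ in exponents depend only on $n$}. It is enough to obtain $N(X_j,U_j)\lesssim D^CM_j$.

\subsection{Reduction to small caps}
Given points $v_j\in U_j$, put
\[
\chi_j(\xi)=e^{-D^4|\xi-v_j|^2/2},\qquad S_j(Y,Y')=S(\chi_j;Y,Y'),\qquad N_j(Y)=S_j(Y,Y).
\]
By \eqref{TT}, $N_j$ is monotone and subadditive, and $N(Y,B(v_j,D^{-2}))\lesssim N_j(Y)$. We shall prove, uniformly in $\mathbf v=(v_0,\dots,v_k)$, that
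\begin{equation}\label{goal}
X=X_0(\mathbf v)\cup\dots\cup X_k(\mathbf v),\qquad N_j(X_j(\mathbf v))\lesssim D^CM_j .
\end{equation}
This suffices. Let each $v_j$ run over a maximal $D^{-2}$-separated subset of $U_j$, and set
\[
X_j=\bigcap_v\ \bigcup_{\mathbf v:\,v_j=v}X_j(\mathbf v).
\]
Subadditivity gives $N(X_j,U_j)\lesssim D^CM_j$. If a point of $X$ lay in no $X_j$, we could choose for each $j$ a value $v_j$ that excludes it, and this would contradict \eqref{goal} for the resulting $\mathbf v$.

Fix $\mathbf v$ and put $\pi_jz=x-tv_j$. The kernel is explicit:
\begin{equation}\label{ker}
E\chi_j(z)=\Big(\frac{2\pi}{D^4+it}\Big)^{n/2}\exp\Big(i\psi(z,v_j)-\frac{|\pi_jz|^2}{2(D^4+it)}\Big).
\end{equation}
In particular $|E\chi_j(z)|\lesssim(1+|z|)^{-n/2}$, uniformly in $D$.

\subsection{Patterns}
Let $V\subset\R^n$ be the $k$-dimensional span of the vectors $v_j-v_0$. Let $e_j=(v_j,1)$ for $0\le j\le k$, and let $e_{k+1},\dots,e_n$ be an orthonormal basis of $V^\perp\times\{0\}$. By transversality, $e_0,\dots,e_n$ is a uniformly nondegenerate basis of $\R^{n+1}$. Label each $\alpha\in\Z^{n+1}$ by the integer parts of its coordinates in this basis. Each label belongs to $O(1)$ points.

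For $0\le j\le k$, a \emph{$j$-line} is a maximal set of points whose labels agree outside the $j$th place. A \emph{slab} is a maximal set of points whose labels agree in the last $n-k$ places. For a finite set $A\subset\Z^{n+1}$, let $\nu_j(A)$ be the largest number of its points on one $j$-line, and let $\sigma(A)$ be the number of slabs that it meets.

Let $L\ge2$ be an integer, and let $\mathcal D_i$ be the grid of cubes $Q=c_Q+[0,L^i)^{n+1}$ with $c_Q\in L^i\Z^{n+1}$. The children of $Q\in\mathcal D_i$ have corners $c_Q+L^{i-1}\alpha$ with $\alpha\in\{0,\dots,L-1\}^{n+1}$. If $Q$ meets $Z\subset\Z^{n+1}$, the set of those $\alpha$ for which the child meets $Z$ is called a \emph{pattern of $Z$ at level $i$}. For nonempty $Z$ contained in a cube of $\mathcal D_J$, define
\[
\nu_j^*(Z)=\prod_{i=1}^J\max_A\nu_j(A),\qquad\sigma^*(Z)=\prod_{i=1}^J\max_A\sigma(A),
\]
where in the $i$th factor $A$ runs over the patterns at level $i$. Note that $\nu_j^*(Z)\lesssim L^J$.

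\begin{lem}\label{reg}
Any set $Y\subset\Z^{n+1}$ contained in a cube of $\mathcal D_J$ can be partitioned into $O(L)$ sets $Z$, each satisfying $\sigma^*(Z)\prod_{j=0}^k\nu_j^*(Z)\lesssim L\,\#Z$.
\end{lem}

\begin{proof}
Write $\Lambda=(\log2L)^C$, where $C$ may change from line to line. Consider first a single pattern $A$. Classify its points by the dyadic sizes of the intersections of $A$ with the $k+1$ lines and the slab through the point. Let $A'$ be the largest class, with sizes in $[n_j,2n_j)$ and $[m,2m)$ respectively. Then
\[
\#A'\gtrsim\#A/\Lambda,\qquad\nu_j(A')\le2n_j,\qquad\sigma(A')\le\#A/m .
\]
So some slab contains $\gtrsim m/\Lambda$ points of $A'$, and these lie on at most $2m/n_j$ different $j$-lines. The Loomis--Whitney inequality in $\Z^{k+1}$, applied to their labels, gives $(m/\Lambda)^k\lesssim\prod_j(m/n_j)$. Hence $\prod_jn_j\lesssim\Lambda m$, and
\begin{equation}\label{LW}
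\sigma(A')\prod_j\nu_j(A')\lesssim\Lambda\,\#A'.
\end{equation}

Now treat the levels $i=1,\dots,J$ in this order. At level $i$, replace each pattern $A$ of the current set by $A'$, deleting the points in the discarded children. Then classify the cubes of $\mathcal D_i$ by the dyadic sizes of $\#A'$, $\sigma(A')$ and the $\nu_j(A')$, and keep the class containing the most points. Later steps remove only whole cubes of $\mathcal D_i$, so they do not alter the surviving patterns at level $i$.

After step $i$, the nonempty cubes of $\mathcal D_i$ contain equally many points up to a factor $2^i$. Hence each step keeps a fraction $\gtrsim1/\Lambda$ of the points. The final set $Z$ has $\#Z\gtrsim\Lambda^{-J}\#Y$, and by \eqref{LW},
\[
\sigma^*(Z)\prod_j\nu_j^*(Z)\lesssim\Lambda^J\prod_{i=1}^J\min_A\#A\le\Lambda^J\#Z .
\]
Remove $Z$ and repeat. The set $Y$ is exhausted after $O(\Lambda^J\log2L)=O(L)$ rounds.
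\end{proof}

\subsection{Factorization over scales}
For a real $\kappa$ with $|\kappa|\sim1$ and $A,A'\subset\{0,\dots,L-1\}^{n+1}$, let $\Gamma_j(A,A')$ be the operator norm of the matrix
\[
\big(e^{i\kappa\,\pi_j\alpha\cdot\pi_j\alpha'/L}\big)_{\alpha\in A,\ \alpha'\in A'} .
\]

\begin{lem}\label{one}
We have
\begin{align}
\Gamma_j(A,A')^2&\lesssim L^n\,\nu_j(A)\,\nu_j(A'),\label{one1}\\
\Gamma_j(A,A')^2&\lesssim L^k\,\nu_j(A)\sigma(A)\,\nu_j(A')\sigma(A').\label{one2}
\end{align}
\end{lem}

\begin{proof}
We use the large sieve inequality. Suppose that two families of points $y,y'\in\R^d$ of size $O(L)$ have at most $\nu$ and $\nu'$ members, respectively, in any unit ball. Then the matrix $(e^{i\kappa y\cdot y'/L})$ has norm $\lesssim(L^d\nu\nu')^{1/2}$. Indeed, $F(y)=\sum g_{y'}e^{i\kappa y\cdot y'/L}$ has bounded spectrum. So for a suitable Schwartz function $\eta$ with compact spectrum,
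\[
\sum_y|F(y)|^2\lesssim\nu\int|\eta(y/L)F(y)|^2dy\lesssim\nu\nu'L^d\sum_{y'}|g_{y'}|^2 .
\]
The points $\alpha$ with $\pi_j\alpha$ in a given unit ball lie on $O(1)$ $j$-lines. This gives \eqref{one1}.

For \eqref{one2} it suffices to treat the case where $A$ and $A'$ each lie in one slab, since the matrix consists of $\sigma(A)\times\sigma(A')$ such blocks. As $\pi_je_l\in V$ for $l\le k$, we can write $\pi_j\alpha=y_\alpha+c+u_\alpha$, where $y_\alpha\in V$, $c,u_\alpha\in V^\perp$ and $|u_\alpha|\lesssim1$. We do the same for $\alpha'$. Up to unimodular factors depending on only one index, the entries are
\[
e^{i\kappa y_\alpha\cdot y_{\alpha'}/L}\,e^{i\kappa u_\alpha\cdot u_{\alpha'}/L}.
\]
Expand the second factor in a power series and apply the large sieve inequality in $V$.
\end{proof}

The next lemma follows the inductive scheme of \cite{DJ}. Dot products of complex vectors are bilinear.

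\begin{lem}\label{prod}
Let $1\le\ell\le J$ and $Z,Z'\subset\{0,\dots,L^\ell-1\}^{n+1}$. Let $\Phi(z,z')$ and $a(z,z')$ be holomorphic near the polydisc on which all coordinates have modulus at most $4L^\ell$. Suppose that $\Phi$ is real at real points, and that on this polydisc $|a|\le1$ and
\begin{equation}\label{hess}
\big|\partial_{z_r}\partial_{z'_{r'}}\big(\Phi(z,z')-\kappa L^{-\ell}\,\pi_jz\cdot\pi_jz'\big)\big|\lesssim L^{-\ell-1}\quad\text{for all }r,r'.
\end{equation}
Then the matrix $(ae^{i\Phi})_{z\in Z,\,z'\in Z'}$ has norm
\[
\lesssim\prod_{i=1}^\ell\max_{A,A'}\Gamma_j(A,A'),
\]
where in the $i$th factor $A$ is a pattern of $Z$ at level $i$, and $A'$ is a pattern of $Z'$ at level $\ell+1-i$.
\end{lem}

\begin{proof}
For $Q\in\mathcal D_i$ let $Q^*$ be the closed polydisc with center $c_Q$ and radius $4L^i$. If $\omega$ is a child of $Q$, then $\omega^*$ lies in the concentric polydisc of radius $3L^i$. Given $g\in\ell^2(Z')$, put
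\[
F_{Q'}(z)=\sum_{z'\in Z'\cap Q'}e^{i(\Phi(z,z')-\Phi(z,c_{Q'}))}a(z,z')g(z'),\qquad
\mathcal E_i=\sum_{Q,Q'}\sup_{Q^*}|F_{Q'}|^2 .
\]
The last sum is over $Q\in\mathcal D_{\ell-i}$ meeting $Z$ and $Q'\in\mathcal D_i$ meeting $Z'$. Then $\mathcal E_0\le\|g\|_2^2$, and $\mathcal E_\ell$ dominates the squared norm of the image of $g$.

Fix $Q\in\mathcal D_{\ell-i}$ and $Q'\in\mathcal D_{i+1}$, with patterns $A$ and $A'$. Let $\omega$ and $\omega'$ denote their children corresponding to $\alpha\in A$ and $\alpha'\in A'$. It suffices to show
\begin{equation}\label{step}
\sum_\omega\sup_{\omega^*}|F_{Q'}|^2\lesssim\Gamma_j(A,A')^2\sum_{\omega'}\sup_{Q^*}|F_{\omega'}|^2,
\end{equation}
since summing over $Q$ and $Q'$ then bounds $\mathcal E_{i+1}$ by $\mathcal E_i$ times the required factor.

We have $F_{Q'}(z)=\sum_{\omega'}e^{i(\Phi(z,c_{\omega'})-\Phi(z,c_{Q'}))}F_{\omega'}(z)$. For $z\in Q^*$, integrating \eqref{hess} in both variables gives
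\begin{multline*}
\Phi(z,c_{\omega'})-\Phi(z,c_{Q'})\\
=\big[\Phi(c_Q,c_{\omega'})-\Phi(c_Q,c_{Q'})\big]+\kappa L^{i-\ell}\,\pi_j(z-c_Q)\cdot\pi_j\alpha'+O(1).
\end{multline*}
The bracket is real and the error is holomorphic in $z$. Hence
\[
F_{Q'}(z)=\sum_{\omega'}e^{i\kappa L^{i-\ell}\pi_j(z-c_Q)\cdot\pi_j\alpha'}\,G_{\omega'}(z),
\]
where $G_{\omega'}$ is holomorphic and $\sup_{Q^*}|G_{\omega'}|\lesssim\sup_{Q^*}|F_{\omega'}|$.

Let $|F_{Q'}|$ attain its maximum on $\omega^*$ at $z_\omega=c_Q+L^{\ell-i-1}(\alpha+u_\omega)$, where $|u_\omega|\lesssim1$. Then
\[
F_{Q'}(z_\omega)=\sum_{\omega'}e^{i\kappa\pi_j\alpha\cdot\pi_j\alpha'/L}\;e^{i\kappa\pi_ju_\omega\cdot\pi_j\alpha'/L}\;G_{\omega'}(z_\omega).
\]
Expand the second exponential in powers of the bounded vectors $\pi_ju_\omega$ and $\pi_j\alpha'/L$. Expand $G_{\omega'}(z_\omega)$ in powers of $(z_\omega-c_Q)/(4L^{\ell-i})$, whose coordinates have modulus at most $\frac34$. By Cauchy's estimates, the product of these two factors has the form
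\[
\sum_\gamma c_\gamma\,s_\gamma(\omega)\,t_\gamma(\omega'),\qquad
\sum_\gamma|c_\gamma|\lesssim1,\quad|s_\gamma|\le1,\quad|t_\gamma(\omega')|\le\sup_{Q^*}|G_{\omega'}| .
\]
Minkowski's inequality now gives \eqref{step}.
\end{proof}

We apply this lemma to the Schr\"odinger kernel.

\begin{lem}\label{two}
Let $2\le L\le D$ and $\rho=L^J>D^{12}$. Let $Z,Z'\subset\Z^{n+1}$ be nonempty subsets of one cube of $\mathcal D_J$. Then
\begin{equation}\label{transport}
N_j(Z)\lesssim D^C\nu_j^*(Z).
\end{equation}
If moreover $\operatorname{dist}(Z,Z')\ge2^{-J}\rho$, then
\begin{equation}\label{disp}
S_j(Z,Z')\lesssim D^C\rho^{-(n-k)/2}\big(\nu_j^*(Z)\sigma^*(Z)\,\nu_j^*(Z')\sigma^*(Z')\big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Translate the cube to $[0,\rho)^{n+1}$. Let $b$ be the least integer with $L^b\ge D^5$. Then $L^b\le D^6$, so $\ell:=J-2b\ge1$. By fixing the lowest $b$ and the highest $b$ digits in base $L$ of every coordinate, we split any subset of the cube into at most $D^C$ pieces
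\[
z_0+L^b\tilde Z,\qquad\tilde Z\subset\{0,\dots,L^\ell-1\}^{n+1}.
\]
Each pattern of $\tilde Z$ at level $i$ is contained in a pattern of the original set at level $i+b$. It suffices to estimate each pair of pieces, and we use the variables $\tilde z,\tilde z'$ for this. On the polydisc of Lemma \ref{prod}, the point $z_0+L^b\tilde z$ stays within $O(\rho D^{-5})$ of $z_0$. Passing to the new variables multiplies mixed second derivatives by $L^{2b}=\rho L^{-\ell}$.

\smallskip
\noindent\textit{Proof of \eqref{disp}.}
For a pair of nonempty pieces put $(x_0,t_0)=z_0-z_0'$, so that $|(x_0,t_0)|\sim\rho$. Suppose first that $|x_0-t_0v_j|>|t_0|/D$. Then $|\pi_j(z-z')|\gtrsim\rho/D$ on the pair, and \eqref{ker} shows that the kernel is $O(e^{-cD^2})$ with $c=c(J)>0$. Since $\rho\le D^J$, the norm is $O(\rho^{-n/2})$, which is acceptable.

Otherwise $|t_0|\sim\rho$. At complex points $(x,t)$ within $O(\rho D^{-5})$ of $(x_0,t_0)$ we have $t/t_0=1+O(1/D)$ and $x/t=v_j+O(1/D)$. Write \eqref{ker} as $ae^{i\varphi}$, where
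\[
\varphi(z)=\frac{x\cdot x}{2t},\qquad
a(z)=\Big(\frac{2\pi}{D^4+it}\Big)^{n/2}\exp\Big(-\frac{D^4\,\pi_jz\cdot\pi_jz}{2t(t-iD^4)}\Big).
\]
The exponent in $a$ has nonpositive real part at $(x_0,t_0)$, and its gradient is $O(D^4/\rho)$. Hence $|a|\lesssim\rho^{-n/2}$ at all the complex points considered. For unit vectors $u=(u_x,u_t)$ and $u'=(u_x',u_t')$,
\[
\varphi''(z)[u,u']=\frac1t\Big(u_x-u_t\frac xt\Big)\cdot\Big(u_x'-u_t'\frac xt\Big)=\frac{\pi_ju\cdot\pi_ju'}{t_0}+O\Big(\frac1{D\rho}\Big).
\]
Since $L\le D$, the phase $\varphi(z-z')$ satisfies \eqref{hess} in the new variables, with $\kappa=-\rho/t_0$. Lemma \ref{prod} and \eqref{one2} give \eqref{disp}, because $\rho^{-n/2}L^{\ell k/2}\le\rho^{-(n-k)/2}$.

\smallskip
\noindent\textit{Proof of \eqref{transport}.}
We use the first formula in \eqref{TT}. The frequencies outside $B(v_j,1/D)$ contribute $O(1)$, since $\chi_j\le e^{-D^2/2}$ there. So it suffices to bound $\|Eg\|_{\ell^2(Z)}$ for $g$ supported in this ball. Let
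\[
W=\{(y,0)\in\Z^{n+1}:0\le y_r\le2\rho/D\text{ for all }r\},
\]
and for $\theta\in[0,1)^n$ put
\[
\xi_\theta(z')=v_j-D^{-1}(1,\dots,1)+\rho^{-1}(\pi_jz'+\theta).
\]
Then
\begin{equation}\label{sample}
Eg(z)=\rho^{-n}\int_{[0,1)^n}\sum_{z'\in W}e^{i\psi(z,\xi_\theta(z'))}g(\xi_\theta(z'))\,d\theta .
\end{equation}
On the polydisc attached to any piece of $W$ we have $\xi_\theta=v_j+O(1/D)$. The mixed Hessian of the phase is therefore
\[
\rho^{-1}(u_x-u_t\xi_\theta)\cdot\pi_ju'=\rho^{-1}\pi_ju\cdot\pi_ju'+O(1/(D\rho)),
\]
and \eqref{hess} holds with $\kappa=1$. The patterns $A'$ of $W$ lie in $\{t=0\}$, so $\nu_j(A')\lesssim1$. By Lemma \ref{prod} and \eqref{one1}, the matrix in \eqref{sample} has norm $\lesssim D^C\rho^{n/2}\nu_j^*(Z)^{1/2}$. The Cauchy--Schwarz inequality in $\theta$ now gives $\|Eg\|_{\ell^2(Z)}^2\lesssim D^C\nu_j^*(Z)\|g\|_2^2$.
\end{proof}

\subsection{Induction on scales}
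Let $C_0=3^{n+1}+2$. We show that there is $\Theta\lesssim D^C$ with the following property for all $0\le m\le\log_2D$. Every subset $Y$ of $X$ lying in a dyadic cube of side $\rho=2^{mJ}$ can be written as
\begin{equation}\label{ind}
Y=Y_0\cup\dots\cup Y_k,\qquad N_j(Y_j)\le C_0^m\,\Theta M_j .
\end{equation}
The case $m=\log_2D$ is \eqref{goal}, because $C_0^{\log_2D}=D^{\log_2C_0}$. All the bounds $\lesssim D^C$ below are uniform in $m$, and $\Theta$ is chosen to dominate them.

Put $L=2^m$. If $\rho\le D^{12}$, then $N_j(Y)\lesssim\#Y\le D^C$ for all $j$. If $D^{12}<\rho\le\max_jM_j$, then $N_j(Y)\lesssim D^C\rho$ for all $j$, by \eqref{transport}. In both cases we assign all of $Y$ to an index with the largest $M_j$.

In the remaining case $\#Y$ is bounded by \eqref{count}, and we assume \eqref{ind} for $m-1$. Partition $Y$ by Lemma \ref{reg}. Let $Y_j'$ be the union of the pieces $Z$ with $\nu_j^*(Z)\le M_j$. By \eqref{transport},
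\begin{equation}\label{easy}
N_j(Y_j')\le\Theta M_j .
\end{equation}
Let $Y''$ be the union of the other pieces. Each of these has $\nu_j^*(Z)>M_j$ for every $j$.

Divide the cube into $O(1)$ dyadic cubes $\omega$ of side $2^{-J}\rho$. We claim that if $\omega$ and $\omega'$ are neither equal nor adjacent, then for every $j$
\begin{equation}\label{hard}
S_j(Y''\cap\omega,Y''\cap\omega')\lesssim D^CM_j .
\end{equation}
If $\#Y\le\rho^{n/2}\min_lM_l$, this follows from the bound $O(\rho^{-n/2})$ for the kernel. Otherwise $\#Y\le\rho^{(n-k)/2}M_0\cdots M_k$. By Lemma \ref{reg}, every piece $Z\subset Y''$ then satisfies
\[
\nu_j^*(Z)\sigma^*(Z)\lesssim\frac{L\,\#Y}{\prod_{l\ne j}M_l}\le L\rho^{(n-k)/2}M_j .
\]
The same bound holds for its nonempty subsets. Summing \eqref{disp} over the $O(L^2)$ pairs of pieces gives \eqref{hard}.

Finally, split each $Y''\cap\omega$ by the induction hypothesis, and let $Y_j''$ be the union over $\omega$ of the $j$th parts. Use \eqref{TT} for equal or adjacent cubes and \eqref{hard} for the others. This gives
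\[
N_j(Y_j'')\le3^{n+1}C_0^{m-1}\Theta M_j+\Theta M_j .
\]
Together with \eqref{easy}, this proves \eqref{ind} for $Y_j=Y_j'\cup Y_j''$. The proof of Proposition \ref{split} is complete.

\section{Proofs of the applications}\label{sec6}

\subsection{Proof of Corollary \ref{cor}}
Put $\beta=n+1-2p$. Integrating first in $x$, we see that $[w^p]_\beta^{1/p}\lesssim\sup_t\|w(\cdot,t)\|_{\LL^{2,p}}$. Condition (ii) of Proposition \ref{local} holds if $p=\frac n2$, and condition (iii) holds otherwise. This proves the corollary when $\widehat f$ is supported in $\Omega$. The estimate is invariant under $(x,t)\mapsto(\lambda x,\lambda^2t)$. It therefore holds whenever $\widehat f$ has compact support, and by density for all $f\in L^2$.

\subsection{Proof of Theorem \ref{multi}}
Let $\|f_j\|_2=1$. Since $|Ef_j|\lesssim1$, we may assume $q=\frac{2p}{p-1}$ with $p=\frac{n+k+2}2$. For $z\in\Z^{n+1}$ let $F_j(z)$ be the supremum of $|Ef_j|$ on $z+[0,1]^{n+1}$. The unit cubes on which some $F_j$ is below a large negative power of $R$ contribute $O(1)$ to the integral over $B(0,R)$. The remaining cubes fall into $O((\log2R)^{k+1})$ classes, indexed by nonempty sets $X\subset\Z^{n+1}$ on which $F_j\sim\lambda_j$ for each $j$.

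Let $\lambda$ be the geometric mean of the $\lambda_j$, and put $M_j=(\#X)^{1/p}\lambda_j^2/\lambda^2$. Then $\max_jM_j\ge(\#X)^{1/p}\ge1$, and for $\rho>\max_jM_j$,
\[
\rho^{(n-k)/2}M_0\cdots M_k\ge(\#X)^{(\frac{n-k}2+k+1)/p}=\#X .
\]
So Proposition \ref{split} applies. Some $X_j$ contains at least $\#X/(k+1)$ points, and \eqref{const} gives $\lambda_j^2\,\#X\lesssim R^\epsilon M_j$. Hence $\lambda^q\,\#X\lesssim R^{q\epsilon/2}$. Summing over the classes completes the proof.

\end{document}
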